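\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={(\alph*)}}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title{Abundance for slc surfaces via two involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

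\begin{document}

\begin{abstract}
We give a short proof of Posva's abundance theorem for slc surfaces over arbitrary fields of positive characteristic. Starting from Tanaka's theorem for lc surfaces, we reduce the problem to finding pluricanonical forms on a curve that are invariant under two involutions. These forms are norms for a finite dihedral group. The absolute and relative cases are proved together, and no quotient by an equivalence relation is constructed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

According to the abundance conjecture, a nef log canonical divisor should be semi-ample. Both moduli theory and induction on the dimension require this for semi-log canonical (slc) pairs, which need not be normal. For slc surfaces it was proved in characteristic zero in \cite[Chapters~8 and~12]{Kol92}, and over algebraically closed fields of positive characteristic by Tanaka \cite{Tan16}. Posva \cite{Pos23} removed the assumption on the field. We give a simpler proof of his result.

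\begin{maintheorem}[{\cite[Theorem~1]{Pos23}}]\label{thm:main}
Let $k$ be a field of characteristic $p>0$, let $B$ be a quasi-projective $k$-scheme, and let $(S,\Delta)$ be an slc surface pair with a projective morphism $f\colon S\to B$. If $K_S+\Delta$ is $f$-nef, then it is $f$-semi-ample.
\end{maintheorem}

As in \cite{Pos23}, the starting point is abundance for normal surfaces \cite{Tan20}, and the task is to descend semi-ampleness from the normalization. We pass to a regular crepant model $(Y,\Theta)$, and put two involutions on the normalization $C$ of the curve $N=\lfloor\Theta\rfloor$.
\begin{itemize}
\item The involution $\tau$ exchanges the two branches along the nodes of $S$. If a section on $Y$ is $\tau$-invariant on $C$, then its square descends to $S$.
\item The involution $\sigma$ exchanges the two points of $N$ on a fiber of a conic fibration. If a section on $N$ is $\sigma$-invariant on $C$, then one of its powers extends to $Y$.
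\end{itemize}
Two involutions generate a dihedral group, which is finite as soon as their product has finite order. An elementary argument shows that $\sigma\tau$ acts with finite order on the log canonical ring of $C$. Multiplying the translates of a suitable section then proves the theorem.

The proof in \cite{Pos23} follows Hacon and Xu \cite{HX16}. It constructs the quotient of the ample model of the normalization by an equivalence relation, and descends the polarization by studying the minimal lc centers in the fibers, in each Kodaira dimension. Inseparable nodes and non-smooth conics are treated separately. The relative case needs a compactification, a further MMP and a gluing theorem for slc pairs. None of these steps occurs here. Besides standard facts on curves, surfaces and duality, we use three results about normal surfaces (Theorem~\ref{thm:inputs}), all of which are also used in \cite{Pos23}. We do not assume slc abundance over any field.

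Our argument is closest to Fujino's method of admissible sections \cite{Fuj00}, which was applied over algebraically closed fields of positive characteristic to surfaces in \cite{Tan16} and to threefolds in \cite{Qin26}. From that method we take the plan of building sections on points, then curves, then surfaces, and the use of products over a finite group. The MMP in Claim~\ref{claim:extension} comes from \cite[Section~2]{Fuj00} and \cite[Section~2]{Tan16}; compare also \cite[Chapter~12]{Kol92}. Both involutions are familiar: $\tau$ is Koll\'ar's gluing involution \cite[Chapter~5]{Kol13}, and $\sigma$ is a form of his $\bP^1$-links \cite[Chapter~4]{Kol13}, which also appear in \cite{Pos23}.

The difference is that admissible sections are required to be invariant under \emph{all} log isomorphisms between boundary curves, whereas we ask for invariance under two involutions. Thus a statement about a single automorphism (Proposition~\ref{prop:order}) replaces the finiteness of $\mathbf B$-representations. This matters over imperfect fields, where that finiteness fails (Remark~\ref{rem:infinite}).

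\section{Preliminaries}

\subsection{Conventions and notation}
Throughout, $k$ is a field of characteristic $p>0$. \emph{Curves} and \emph{surfaces} are reduced quasi-projective $k$-schemes of pure dimension one and two. They may be reducible or disconnected. We write $k(Z)$ for the ring of rational functions on $Z$, and $L_Z$ for the pullback to $Z$ of a line bundle $L$. A \emph{boundary} is a $\bQ$-divisor with coefficients in $[0,1]$. An \emph{involution} is allowed to be the identity. Our terminology for pairs is that of \cite{Kol13}.

Since $k$ may be imperfect, $\omega_Z$ always denotes the dualizing sheaf over $k$; see \cite{Har66}. Its rational sections form a free module $\omega_K$ of rank one over $K=k(Z)$. This module depends only on $K$ and is functorial for $k$-isomorphisms. For a reduced divisor $E$ on a regular scheme $Z$, we call the adjunction map $\omega_Z(E)\to\omega_E$, and its tensor powers, the \emph{residue}.

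If $K$ is a field and $K'$ is a finite reduced $K$-algebra, then $\omega_{K'}=\Hom_K(K',\omega_K)$, and the trace $\Tr\colon\omega_{K'}\to\omega_K$ is evaluation at $1$. Suppose that $K'$ is \'etale of degree two over $K$, with non-trivial automorphism $\iota$. For $\alpha\in\omega_{K'}$ and $a\in K'$ we have $(\alpha+\iota^*\alpha)(a)=(a+\iota a)\,\alpha(1)$. Hence
\begin{equation}\label{eq:sign}
\Tr\alpha=0\quad\Longrightarrow\quad\iota^*\alpha=-\alpha.
\end{equation}

\subsection{Slc pairs, nodes and residues}
A surface $S$ is \emph{demi-normal} if it is $S_2$ and each of its codimension one points is regular or a node. We need only the following properties of a node $(R,\fm)$; see \cite[1.41]{Kol13} and \cite[Section~3]{Tan16}. The ring $R$ is Gorenstein, the conductor of its normalization $\bar R$ is $\fm$, and $\bar R/\fm$ is a reduced algebra of dimension two over $R/\fm$.

Let $S$ be demi-normal, with normalization $\bar S$ and conductor $\bar D\subset\bar S$. Let $\Delta$ be a boundary whose support contains no node, with strict transform $\bar\Delta$. The pair $(S,\Delta)$ is \emph{slc} if $K_S+\Delta$ is $\bQ$-Cartier and $(\bar S,\bar D+\bar\Delta)$ is lc. For sufficiently divisible $m$, the equality $k(S)=k(\bar S)$ identifies the pullback of $\omega_S^{[m]}(m\Delta)$ with $\omega_{\bar S}^{[m]}(m\bar D+m\bar\Delta)$.

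The following standard facts give the two situations in which we apply \eqref{eq:sign}.

\begin{lemma}\label{lem:residue}\leavevmode
\begin{enumerate}
\item Let $(R,\fm)$ be a node of a curve or surface, and put $K=R/\fm$ and $K'=\bar R/\fm$. A generator $w$ of $\omega_R$ also generates $\fm^{-1}\omega_{\bar R}$, and its residue in $\omega_{K'}$ has trace zero in $\omega_K$.
\item Let $F$ be the generic fiber of a projective surjective morphism from an integral regular surface to an integral curve with function field $K$. Let $E=\Spec K'$ be a reduced divisor on $F$. The residue in $\omega_{K'}$ of any $w\in H^0(F,\omega_F(E))$ has trace zero in $\omega_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By duality, $\omega_{\bar R}=\Hom_R(\bar R,\omega_R)=\fm w$. Hence $\fm^{-1}\omega_{\bar R}=\bar Rw=\Hom_R(\fm,\omega_R)$, and the residue is the connecting map
\[
\Hom_R(\fm,\omega_R)\longrightarrow\Ext^1_R(K',\omega_R)=\omega_{K'}
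\]
for $0\to\fm\to\bar R\to K'\to0$. Its composite with the trace is the connecting map for $0\to\fm\to R\to K\to0$. This kills $w$, because $w\colon\fm\to\omega_R$ extends to $R$.

(b) Here $\omega_F=\omega_{F/K}\otimes_K\omega_K$. The trace factors as $\omega_{K'}\to H^1(F,\omega_F)\to\omega_K$, where the first arrow is the connecting map for $0\to\omega_F\to\omega_F(E)\to\omega_E\to0$. That arrow kills the residues of global sections.
\end{proof}

\subsection{Preliminary results}
We use the following results on normal surfaces.

\begin{theorem}\label{thm:inputs}
Let $X$ be an integral normal surface, projective over a quasi-projective $k$-scheme $T$, and let $\Xi$ be a boundary on $X$.
\begin{enumerate}
\item \textup{(Abundance, \cite[Theorem~1.1]{Tan20}.)} If $(X,\Xi)$ is lc and $K_X+\Xi$ is nef over $T$, then $K_X+\Xi$ is semi-ample over $T$.
\item \textup{(MMP, \cite[Theorem~1.1 and Section~4]{Tan18}.)} If $X$ is $\bQ$-factorial, one can run a $(K_X+\Xi)$-MMP over $T$. Each step contracts a curve on which the log canonical divisor is negative, and preserves $\bQ$-factoriality. On the final pair $(X',\Xi')$, either $K_{X'}+\Xi'$ is nef over $T$, or a $(K_{X'}+\Xi')$-negative extremal ray has a contraction $\mu\colon X'\to V$ over $T$ with $\mu_*\sO_{X'}=\sO_V$ and $\dim V\leq1$.
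\item \textup{(Vanishing, \cite[Theorem~10.4]{Kol13}, \cite[Proposition~3.2]{Tan18}.)} Suppose that $X$ is regular and $\lfloor\Xi\rfloor=0$. Let $h\colon X\to X'$ be a projective birational morphism of surfaces and $D$ a Cartier divisor on $X$. If $D-(K_X+\Xi)$ is $h$-nef, then $R^1h_*\sO_X(D)=0$.
\end{enumerate}
\end{theorem}

Let $C$ be a regular curve over a $k$-scheme $B$, and let $\Gamma$ be a boundary on $C$. A \emph{log automorphism} of $(C,\Gamma)$ is a $B$-automorphism of $C$ preserving $\Gamma$. It acts by pullback on $H^0(C,\omega_C^d(d\Gamma))$ for every $d\geq0$ such that $d\Gamma$ is integral.

\begin{proposition}\label{prop:order}
Suppose that $k$ is separably closed, $B$ is affine of finite type over $k$, and $C$ is projective over $B$. Then every log automorphism $g$ of $(C,\Gamma)$ has a positive power that acts trivially on all the spaces $H^0(C,\omega_C^d(d\Gamma))$.
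\end{proposition}

\begin{proof}
We are free to replace $g$ by a power. So we may assume that $C$ is connected, and that $g$ has infinite order. The fixed field $K\subset k(C)$ of $g$ then satisfies $[k(C):K]=\infty$, so it is algebraic over $k$. As $K$ contains the functions pulled back from $B$, the curve $C$ maps to a closed point of $B$ and is projective over $k$.

The algebraic closure $H^0(C,\sO_C)$ of $k$ in $k(C)$ is purely inseparable over $k$. It is therefore fixed by $g$, and equals $K$. Replacing $k$ by $K$ only twists $\omega_C$ by a one-dimensional $K$-vector space with trivial action. Thus we may assume that $k=H^0(C,\sO_C)$. This is the fixed field of every positive power of $g$.

\smallskip
\emph{Case 1: some closed point $P$ has a finite orbit.} We may assume that $g(P)=P$. For $e\gg0$, the finite-dimensional $g$-stable space $W=H^0(C,\sO_C(eP))$ generates the field $k(C)$. Raising $g$ to a high power of $p$ kills its unipotent part on $W$ and brings its eigenvalues into $k$. So we may assume that $g$ is diagonalizable on $W$. After taking a further power, the subgroup of $k^*$ generated by the eigenvalues is torsion-free. Let $\lambda_1,\dots,\lambda_r$ be a basis of it, and choose Laurent monomials $x_i$ in the eigenvectors with $g^*x_i=\lambda_ix_i$.

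Distinct monomials in the $x_i$ have distinct eigenvalues, so the $x_i$ are algebraically independent. Any eigenvector in $W$, divided by a suitable Laurent monomial in the $x_i$, is invariant and hence constant. Therefore $k(C)=k(x_1,\dots,x_r)$ and $r=1$. In other words, $C=\bP^1_k$ and $g^*x=\lambda x$, where $\lambda$ is not a root of unity. Only $0$ and $\infty$ have finite orbits, so $\Gamma\leq[0]+[\infty]$. Every section of $\omega_C^d(d\Gamma)$ is then a constant multiple of $(dx/x)^d$, which is invariant.

\smallskip
\emph{Case 2: no closed point has a finite orbit.} Then $\Gamma=0$. A classical argument of Artin shows that $k(C)$ is separable over $k$, that is, $k(C)^p$ and $k$ are linearly disjoint over $k^p$. Otherwise, take a shortest relation $\sum a_iy_i^p=0$ with $y_i\in k(C)$, $y_1=1$, and $a_i\in k$ linearly independent over $k^p$. The relation $\sum a_i(g^*y_i-y_i)^p=0$ is shorter, hence trivial. So all the $y_i$ lie in $k$, a contradiction.

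The non-smooth locus of $C$ is therefore finite. Being $g$-stable, it is empty. Thus $C_{\bar k}$ is a smooth connected projective curve with an automorphism of infinite order and without fixed points. It must have genus one, and $g$ must be a translation. Translations act trivially on global pluricanonical forms.
\end{proof}

\begin{remark}\label{rem:infinite}
The whole automorphism group may act through an infinite group, even if $\omega_C$ is ample. Examples go back to Rosenlicht \cite{Ros55}. Let $k$ be separably closed with $p\geq5$, let $a\in k\setminus k^p$, and consider
\[
C=\{y^p=xz^{p-1}+ax^p\}\subset\bP^2_k .
\]
This curve is smooth where $z\neq0$, and $z/x$ generates the maximal ideal of the remaining point. So $C$ is regular, and $\omega_C=\sO_C(p-3)$ is very ample. The equation $y_0^p=x_0+ax_0^p$ is separable in $x_0$, so it has infinitely many solutions in $k^2$. Each gives an automorphism $(x:y:z)\mapsto(x+x_0z:y+y_0z:z)$. In particular, the finiteness of $\Aut_k(C,D)$ for $K_C+D$ ample, stated for regular curves in \cite[Proposition~2.11]{Pos23}, needs a further hypothesis such as smoothness.
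\end{remark}

\section{Abundance for slc surfaces}

In this section we prove Theorem~\ref{thm:main}.

\subsection{Reduction to a regular model}
The statement is local on $B$, so we assume that $B$ is affine. We must show that a multiple of $K_S+\Delta$ is globally generated. By Theorem~\ref{thm:inputs}(a), this holds for its pullback to $\bar S$. Global generation can be tested after a field extension. A separable algebraic extension is a limit of \'etale ones, so it preserves slc pairs and commutes with normalization. Hence we may assume that \emph{$k$ is separably closed}.

Let $Y$ be the minimal resolution of $\bar S$, and let $K_Y+\Theta$ be the pullback of $K_{\bar S}+\bar D+\bar\Delta$. Then $\Theta$ is a boundary and $(Y,\Theta)$ is lc. Put $N=\lfloor\Theta\rfloor$. Blowing up a closed point $P$ creates a curve with coefficient $\operatorname{mult}_P\Theta-1$, which must be at most $1$. So if $P$ is a singular point of $N$, then $\Theta=N$ near $P$ and this coefficient equals $1$. By embedded resolution of curves, after finitely many such blow-ups we may assume that $N$ has simple normal crossings.

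Let $C=\bigsqcup C_i$ be the disjoint union of the components of $N$, and define $\Gamma$ on $C$ by $\Gamma|_{C_i}=(\Theta-C_i)|_{C_i}$. This divisor is a boundary: it is effective, it is unchanged by crepant blow-ups of points, and on a log resolution its coefficients are visibly at most $1$.

Fix a sufficiently divisible \emph{even} integer $m>0$, and put $L=\omega_S^{[m]}(m\Delta)$. Then
\[
L_Y=\omega_Y^m(m\Theta)=\varphi^*H,
\]
where $\varphi\colon Y\to T$ is a morphism of projective $B$-schemes with $\varphi_*\sO_Y=\sO_T$, and $H$ is an ample line bundle on $T$. The residue identifies $L_C$ with $\omega_C^m(m\Gamma)$. In this way the log automorphisms of $(C,\Gamma)$ act on the ring
\[
A=\bigoplus_{n\geq0}H^0(C,L_C^n).
\]
Invariance will always refer to this action.

\subsection{The two involutions}
Both involutions come from the following construction.

\begin{claim}\label{claim:cover}
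Let $C'$ be a union of components of $C$, and let $\pi\colon C'\to V$ be a finite flat $B$-morphism of degree one or two onto an integral regular curve. Suppose that $L_{C'}=\pi^*M$ for a line bundle $M$. If the degree is two, suppose also that $M$ has a non-zero rational section $v$ with $\pi^*v=\alpha^m$, where $\alpha\in\omega_{k(C')}$ has trace zero in $\omega_{k(V)}$.

Then $(C',\Gamma|_{C'})$ has a log involution $\iota$ such that, for every $\iota$-invariant $s\in H^0(C',L_{C'}^n)$, the square $s^2$ is pulled back from $H^0(V,M^{2n})$.
\end{claim}

\begin{proof}
If $\pi$ is birational or purely inseparable, take $\iota=\id$. In this case the square of every element of $k(C')$ lies in $k(V)$.

Otherwise $\pi$ is generically \'etale of degree two, and we let $\iota$ be the covering involution. By \eqref{eq:sign} and the parity of $m$, the form $\alpha^m$ is invariant. Hence so is the divisor
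\[
m\Gamma|_{C'}=\pi^*\dv(v)-m\dv(\alpha),
\]
and $\iota$ is a log involution. If $s$ is invariant, then the function $s/\pi^*v^n$ is invariant and lies in $k(V)$.

In either case $s^2$ is the pullback of a rational section of $M^{2n}$. That section has no poles, because $s$ has none and $\pi$ is surjective.
\end{proof}

\begin{claim}[Descent]\label{claim:descent}
There is a log involution $\tau$ of $(C,\Gamma)$ with the following property. If $t\in H^0(Y,L_Y^n)$ and $t|_C$ is $\tau$-invariant, then $t^2$ is pulled back from $H^0(S,L^{2n})$.
\end{claim}

\begin{proof}
Let $\eta\in S$ be a node, with local ring $(R,\fm)$, and let $w$ generate $\omega_R$. Then $w^m$ generates $L$ at $\eta$. Let $V$ be the normalization of the closure of $\eta$, and let $C_\eta\subset C$ consist of the strict transforms of the components of $\bar D$ above $\eta$. We have $k(C_\eta)=\bar R/\fm$, so $C_\eta\to V$ is finite and flat of degree two. By Lemma~\ref{lem:residue}(a), Claim~\ref{claim:cover} applies with $M=L_V$ and $v=w^m|_\eta$, and gives a log involution of $C_\eta$. The curves $C_\eta$ are pairwise disjoint in $C$. Define $\tau$ by these involutions, and by the identity on the remaining components.

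Now let $t$ be as in the statement. Since $\bar S$ is normal, we may view $t$ as a section on $\bar S$. Above a node $\eta$, write $t^2=a\,w^{2mn}$ with $a\in\bar R$. By Claim~\ref{claim:cover}, the class of $a$ in $\bar R/\fm$ lies in $R/\fm$, so $a\in R$. Thus $t^2$ is a rational section of $L^{2n}$ that is regular at every codimension one point of $S$. As $S$ is $S_2$, it is regular everywhere.
\end{proof}

\begin{claim}[Extension]\label{claim:extension}
There is a log involution $\sigma$ of $(C,\Gamma)$ with the following property. If $s\in H^0(N,L_N^n)$ with $n>0$ and $s|_C$ is $\sigma$-invariant, then a positive power of $s$ extends to $Y$.
\end{claim}

\begin{proof}
We can work on each component of $Y$ separately, so assume that $Y$ is connected and $N\neq0$. Run a $(K_Y+\Theta-N)$-MMP over $T$, and denote the result by
\[
Y\xrightarrow{\ h\ }Y'\xrightarrow{\ \varphi'\ }T,\qquad N'=h_*N.
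\]
Since $K_Y+\Theta$ is $\bQ$-linearly trivial over $T$, this is an MMP for $-N$. Each contracted curve has negative self-intersection and positive intersection with the current transform of $N$. So it meets a component of that transform other than itself, and it follows that $h(N)=N'$.

By Theorem~\ref{thm:inputs}(c) with $\Xi=\Theta-N$, we have $R^1h_*\sO_Y(-N)=0$. Thus $\sO_{Y'}\to h_*\sO_N$ is surjective, and $h_*\sO_N=\sO_{N'}$. We may therefore regard $s$ as a section of $\varphi'^*H^n$ on $N'$, and it suffices to extend a power of it to $Y'$.

\smallskip
\emph{Case 1: the MMP does not end with a Mori fiber space over a curve.} We take $\sigma=\id$. Let $Z=\varphi'(N')$, with its reduced structure. The fibers of $N'\to Z$ are geometrically connected, as we now check. If $-N'$ is nef over $T$, then a curve in a fiber of $\varphi'$ that meets $N'$ is contained in $N'$. As the fibers of $\varphi'$ are geometrically connected, $N'$ is a union of such fibers. If instead $Y'$ is a Mori fiber space over a point, then $T$ is a point and $N'$ is ample. So $N'$ is connected, and it is geometrically connected because $k$ is separably closed.

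In the Stein factorization $N'\to Z'\to Z$, the second map is thus a finite universal homeomorphism. Hence there is a power $q$ of $p$ such that $q$-th powers of local functions on $Z'$ come from $Z$; see \cite[Proposition~6.6]{Kol97}. So $s^q$ is pulled back from a section of $H^{nq}|_Z$. By Serre vanishing, a power of that section extends to $T$, and we pull the extension back to $Y'$.

\smallskip
\emph{Case 2: the MMP ends with a Mori fiber space $\mu\colon Y'\to V$ over a curve.} The curve $V$ is regular and $N'$ is $\mu$-ample. Put $K=k(V)$ and $M=H_V$. The surfaces $Y$ and $Y'$ have the same generic fiber $F$ over $V$, a regular curve with $H^0(F,\sO_F)=K$. We have
\[
0<\deg_KN|_F\leq\deg_K\Theta|_F=-\deg_K\omega_F=2-2\dim_KH^1(F,\sO_F).
\]
So $H^1(F,\sO_F)=0$, and the union $C'$ of the components of $C$ that dominate $V$ is finite and flat of degree one or two over $V$.

If the degree is two, then $\Theta|_F=N|_F$. The line bundle $\omega_F(N|_F)$ has degree zero, so by Riemann--Roch it has a nowhere vanishing section $w$. As $L_F$ is pulled back from $V$ and $H^0(F,\sO_F)=K$, the section $w^m$ of $L_F$ comes from a rational section of $M$. The residue of $w$ has trace zero by Lemma~\ref{lem:residue}(b). Thus Claim~\ref{claim:cover} applies to $C'\to V$ in either degree. Let $\sigma$ be the resulting involution, extended by the identity on $C\setminus C'$.

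If $s|_C$ is $\sigma$-invariant, we obtain $u\in H^0(V,M^{2n})$ such that $s^2-\mu^*u$ vanishes on the horizontal components of $N'$. These are $\mu$-ample, because $\mu$ contracts an extremal ray. So any vertical component $E$ of $N'$ meets them. On the integral proper curve $E$, the difference $s^2-\mu^*u$ is then a section of a trivial line bundle with a zero, and it vanishes identically. Hence $\mu^*u$ extends $s^2$.
\end{proof}

\subsection{Invariant sections}
We need invariant sections on $C$ that glue at the crossings of $N$. We ensure the gluing by prescribing their residues.

For each $k$-isomorphism class of finite field extensions $K/k$, fix a generator $\theta_K$ of $\omega_K=\Hom_k(K,k)$. Since $k$ is separably closed, there is at most one $k$-isomorphism between two such fields. So $\theta_K$ is well defined for every $K$, and is preserved by all $k$-isomorphisms. At a point $P$ of $\lfloor\Gamma\rfloor$, the residue identifies the fiber of $L_C^n$ with $\omega_{k(P)}^{\otimes mn}$. Call a section of $L_C^n$, with $n>0$, \emph{normalized} if its residue is $\theta_{k(P)}^{mn}$ at every such point. Products of normalized sections are normalized, and so are their pullbacks by log automorphisms.

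\begin{claim}\label{claim:normalized}\leavevmode
\begin{enumerate}
\item Every normalized section is pulled back from $N$.
\item For any finite set $\Sigma\subset C$ of closed points, some normalized section has no zero on $\Sigma$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $s\in H^0(C,L_C^n)$ be normalized, and let $P$ be a crossing point of $N$. Near $P$ we have $\Theta=N$ and $L_N=\omega_N^m$, and both preimages of $P$ in $C$ lie in $\lfloor\Gamma\rfloor$. By Lemma~\ref{lem:residue}(a) with $K'=k(P)\times k(P)$, a local generator $w$ of $\omega_N$ has opposite residues at these two points. Since $m$ is even, the function $s/w^{mn}$ takes the same value at both. So it is regular on $N$ at $P$.

(b) We can pass to a common degree by taking powers, so it suffices to treat one component $C_i$. If $\varphi$ does not contract $C_i$, then $L_{C_i}$ is ample. For $n\gg0$, we can then prescribe the values of a section of $L_{C_i}^n$ at the finitely many points of $\Sigma\cup\lfloor\Gamma\rfloor$ on $C_i$.

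Suppose that $\varphi$ contracts $C_i$. Then $C_i$ is projective over $k$, and $L_{C_i}$ has a nowhere vanishing section $u$. If $C_i$ contains no point of $\lfloor\Gamma\rfloor$, take $u$. If it contains exactly one such point $P$, write the residue of $u$ as $a\,\theta_{k(P)}^m$ with $a\in k(P)^*$. Then $a^q\in k$ for some power $q$ of $p$, and we take $a^{-q}u^q$.

Finally, suppose that $C_i$ contains at least two points of $\lfloor\Gamma\rfloor$, and put $K=H^0(C_i,\sO_{C_i})$. The equality $\deg_K\Gamma|_{C_i}=2-2\dim_KH^1(C_i,\sO_{C_i})$ shows that $C_i$ has genus zero and that $\Gamma|_{C_i}$ is the sum of two $K$-points. Hence $(C_i,\Gamma|_{C_i})\cong(\bP^1_K,[0]+[\infty])$, and we take $(\frac{dx}{x}\otimes\theta_K)^m$.
\end{proof}

\begin{claim}\label{claim:invariant}
For every closed point $c\in C$, there are $n>0$ and $s\in H^0(N,L_N^n)$ such that $s|_C$ is invariant under $\sigma$ and $\tau$ and does not vanish at $c$.
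\end{claim}

\begin{proof}
The cyclic group $\langle\sigma\tau\rangle$ has index at most two in $\langle\sigma,\tau\rangle$. By Proposition~\ref{prop:order}, the image of $\langle\sigma,\tau\rangle$ in $\Aut(A)$ is therefore finite. Choose representatives $g_1,\dots,g_r\in\langle\sigma,\tau\rangle$ of its elements. By Claim~\ref{claim:normalized}(b), there is a normalized section $u$ that vanishes at none of the points $g_j(c)$. The product
\[
g_1^*u\cdots g_r^*u
\]
is invariant, normalized and non-zero at $c$. It comes from $N$ by Claim~\ref{claim:normalized}(a).
\end{proof}

\subsection{Conclusion of the proof}
Let $y\in Y$ be a closed point. We construct a section $t$ of a positive power of $L_Y$ such that $t(y)\neq0$ and $t|_C$ is $\tau$-invariant.

If $\varphi(y)\notin\varphi(N)$, some section of a power of $H$ vanishes on $\varphi(N)$ but not at $\varphi(y)$. Let $t$ be its pullback. Then $t|_C=0$ is invariant.

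Otherwise $\varphi(y)=\varphi(c)$ for a closed point $c\in C$. Take $s$ as in Claim~\ref{claim:invariant}. By Claim~\ref{claim:extension}, a power of $s$ extends to a section $t$ on $Y$, and $t|_C$ is $\tau$-invariant. Since $\varphi_*\sO_Y=\sO_T$, the section $t$ is pulled back from $T$. It is non-zero at $c$, hence also at $y$.

In both cases Claim~\ref{claim:descent} shows that $t^2$ descends to a section on $S$, which does not vanish at the image of $y$. As $Y\to S$ is surjective and $S$ is Noetherian, some power of $L$ is globally generated. Theorem~\ref{thm:main} follows. \qed

\end{document}
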